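# Subjective inference by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent learns a clue and ranks events by how strongly it supports them. Mackenzie (2025) shows that if this ranking satisfies every axiom of Villegas (1964) other than monotonicity, then exactly one normalized signed measure represents it (Theorem 1). We give a short proof. Continuity yields a bottom-ranked event $N$, and relabeling each event $A$ as $A\triangle N$ makes the ranking monotonic. The relabeled ranking is represented by a probability measure, and changing the sign of that measure on $N$ gives existence and uniqueness together. We also derive Mackenzie's description of the Bayesian representations (Theorem 2), and we include a proof of the monotonic case, so that no representation theorem is assumed.

## 1 Introduction

### 1.1 Overview

Suppose an *agent* receives a private *clue*, and an *analyst* then sees how she ranks bets at the prices that prevailed before the clue arrived. A larger event is more likely to pay, but it also costs more, so it may be the worse purchase. The ranking can therefore violate monotonicity while satisfying the other axioms of qualitative probability (de Finetti, 1937; Savage, 1972). Mackenzie (2025) calls such a ranking an *inference*. He proves that if it is non-degenerate, continuous, and atomless, then it has a unique normalized signed measure representation. How much of this is already implicit in the monotonic theorem of Villegas (1964)?

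We show that only one new fact is needed: some event $N$ is ranked at the bottom (Proposition 1). Given $N$, define the *reflected* ranking by

$$A\succsim_N B \iff A\triangle N\succsim B\triangle N,$$

where $\triangle$ is symmetric difference. Reflection preserves the axioms and puts the empty event at the bottom, so it restores monotonicity (Proposition 2). If the probability measure $\pi$ represents the reflected ranking, then the signed measures that represent the inference are exactly the positive multiples of $A\mapsto\pi(A\setminus N)-\pi(A\cap N)$ (Theorem 1).

The only earlier proof we know is Mackenzie's. It builds an ordinal Hahn decomposition through a quotient algebra, measures the two sides separately, and then reconciles the two scales. We owe to him the plan of starting from a Hahn decomposition, and our two basic lemmas condense his Lemmas 2–6. We prove both lemmas here. Reflection makes the reconciliation unnecessary, and we need no quotient.

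Our other ingredients also have precedents. The proof of Proposition 1 is an ordinal form of the textbook exhaustion argument for signed measures (compare Halmos, 1950, Section 29). With finitely many states, reflection is a familiar change of signs: Maclagan (1999) studies separable orders with and without monotonicity through the root system $B_n$, whose symmetries include these sign changes. In that setting a bottom-ranked event exists trivially and continuity plays no role. Our contribution is to carry the device to $\sigma$-algebras and use it to prove the representation theorem.

### 1.2 Illustrative example: the late train

**The story.** Bets are traded on the delay $t\in[0,1]$ of a train. The bet on a measurable set $A$ pays one dollar if $t\in A$, and its price is the length of $A$. A risk-neutral agent hears of a signal failure and revises her density from $1$ to $2t$.

**The assessments.** Her inference ranks each $A$ by its expected profit, $\int_A(2t-1)\,dt$. The worst bet is $N=[0,\frac12)$. Now imagine that she holds this bet and may reverse her position on one event $A$. She sells $A\cap N$ and buys $A\setminus N$, ending up with $A\triangle N$. Both trades help her, and her gain is $\int_A|2t-1|\,dt$. Her ranking of these opportunities is the reflected ranking. It is monotonic, and the probability measure $\pi(A)=2\int_A|2t-1|\,dt$ represents it.

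**Discussion.** The events $[0,\frac14]$ and $[\frac34,1]$ have profits $-\frac3{16}$ and $\frac3{16}$. Comparing them directly says nothing about the relative size of the loss and the gain, whereas the reflected ranking declares them equivalent. Reflection thus puts gains and losses on a common scale before any numbers are assigned.

## 2 Model

### 2.1 Axioms for event comparisons

We use the model and terminology of Mackenzie (2025). The *events* form a *$\sigma$-algebra* $\mathcal A$, meaning a Boolean algebra in which countable collections have suprema and infima. Events need not be sets of states. We use set notation, with largest event $S$, smallest event $\emptyset$, complement $\neg A$, and $A\triangle B\equiv(A\setminus B)\cup(B\setminus A)$. De Morgan's laws hold in every such algebra, as do $A\cap\bigcup B_i=\bigcup(A\cap B_i)$ and its dual.

**Definition:** A binary relation $\succsim$ on $\mathcal A$ satisfies

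- *order* if it is complete and transitive;
- *separability* if $A\succsim B\iff A\cup C\succsim B\cup C$ whenever $C$ is disjoint from both $A$ and $B$;
- *monotonicity* if $B\succsim A$ whenever $A\subseteq B$; and
- *non-degeneracy* if $A\succ B$ for some $A$ and $B$.

An *inference* satisfies order and separability. A *qualitative probability* is a monotonic and non-degenerate inference.

**Definition:** An inference satisfies

- *continuity* if, whenever $B_1\supseteq B_2\supseteq\cdots$, (i) $B_i\succsim A$ for all $i$ implies $\bigcap B_i\succsim A$, and (ii) $A\succsim B_i$ for all $i$ implies $A\succsim\bigcap B_i$;
- *no atoms* if each $A\not\sim\emptyset$ has a subevent $B$ with $B\not\sim\emptyset$ and $B\not\sim A$; and
- *absoluteness* if $S\sim\emptyset$.

It is *smooth* if it satisfies continuity and no atoms.

### 2.2 Representations

**Definition:** A *signed measure* is a finitely additive function $\mu:\mathcal A\to\mathbb R$. It is

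- a *probability measure* if $\mu\ge0$ and $\mu(S)=1$;
- *atomless* if each $A$ with $\mu(A)\neq0$ has a subevent $B$ with $\mu(B)\notin\{0,\mu(A)\}$;
- *normalized* if $|\mu(A)|\le1$ for each $A$, with equality for some $A$; and
- a *representation* of $\succsim$ if $A\succsim B\iff\mu(A)\ge\mu(B)$ for all $A$ and $B$.

We write $\mathbb S$ for the signed measures and $\mathbb P$ for the probability measures. Their countably additive and atomless members form $\mathbb S^\sigma_{\mathsf{na}}$ and $\mathbb P^\sigma_{\mathsf{na}}$.

## 3 Results

The classical starting point is the monotonic case.

**Theorem V (Villegas, 1964):** Each smooth qualitative probability has exactly one representation in $\mathbb P$, and this representation belongs to $\mathbb P^\sigma_{\mathsf{na}}$.

Mackenzie takes this theorem as given. We prove it in Appendix E, which a reader who accepts it may skip. Our first proposition supplies a bottom-ranked event.

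**Definition:** A *Hahn decomposition* is a pair of complementary events $(H^\oplus,H^\ominus)$ such that for each event $A$, we have $A\cap H^\oplus\succsim\emptyset\succsim A\cap H^\ominus$ and $H^\oplus\succsim A\succsim H^\ominus$.

**Proposition 1:** Each continuous inference has a Hahn decomposition.

This is proved in Appendix B. Unlike Mackenzie's Proposition 5, it allows atoms. Our second proposition is the reduction to the monotonic case.

**Definition:** The *reflection* of $\succsim$ at an event $N$ is the relation given by $A\succsim_NB\iff A\triangle N\succsim B\triangle N$.

**Proposition 2:** Fix a non-degenerate smooth inference. If $A\succsim N$ for each event $A$, then $\succsim_N$ is a smooth qualitative probability.

The main theorem now follows by a change of sign. Both steps are in Appendix C.

**Theorem 1 (Mackenzie, 2025):** For a non-degenerate inference, smoothness is equivalent to the existence of a normalized representation $\mu\in\mathbb S^\sigma_{\mathsf{na}}$. When such a $\mu$ exists, it is the only normalized representation in $\mathbb S$.

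For completeness, we also treat the application to absolute inferences.

**Definition:** Let $\mu_0,\mu_1\in\mathbb P^\sigma_{\mathsf{na}}$. The pair $(\mu_0,\mu_1)$ is a *Jordan decomposition* of $\mu$ if $\mu=\mu_1-\mu_0$ and there are disjoint events $S_0,S_1$ with $\mu_0(S_0)=\mu_1(S_1)=1$. For an event $A^*$, the triple $(\mu_0,\mu_1,A^*)$ is a *Bayesian representation* if $\mu_1-\mu_0$ represents $\succsim$, $\mu_0(A^*)\in(0,1)$, and $\mu_1(A)=\mu_0(A\cap A^*)/\mu_0(A^*)$ for each $A$.

**Theorem 2 (Mackenzie, 2025):** For a non-degenerate inference, smoothness and absoluteness together are equivalent to the existence of a normalized representation $\mu\in\mathbb S^\sigma_{\mathsf{na}}$ with $\mu(S)=0$. When they hold, $\mu$ is the only normalized representation in $\mathbb S$, a Hahn decomposition exists, and $\mu$ has exactly one Jordan decomposition $(\mu_0^J,\mu_1^J)$. Each Hahn decomposition $(H^\oplus,H^\ominus)$ then satisfies the following.

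(i) For each event $A$,
$$\mu_0^J(A)=-\inf_{B\subseteq A}\mu(B)=-\mu(A\cap H^\ominus),\qquad \mu_1^J(A)=\sup_{B\subseteq A}\mu(B)=\mu(A\cap H^\oplus).$$

(ii) A triple $(\mu_0,\mu_1,A^*)\in\mathbb P^\sigma_{\mathsf{na}}\times\mathbb P^\sigma_{\mathsf{na}}\times\mathcal A$ is a Bayesian representation if and only if $p\equiv\mu_0(H^\oplus)$ lies in $(0,1)$ and
$$\mu_0=(1-p)\mu_0^J+p\mu_1^J,\quad \mu_1=\mu_1^J,\quad A^*\sim H^\oplus,\quad \mu_0(A^*)=p,\quad \mu_1(A^*)=\mu_1(H^\oplus).$$

Appendix D derives this from Theorem 1.

## 4 Technique

### 4.1 Signs

An event $A$ is *positive*, *null*, or *negative* according to whether $A\succ\emptyset$, $A\sim\emptyset$, or $A\prec\emptyset$. It is *thoroughly negative* if it is negative and has no positive subevent. The reverse of a continuous inference is again a continuous inference, so statements about positive events have counterparts for negative events.

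### 4.2 Event collections

An *antichain* is a collection of pairwise disjoint events. By Zorn's lemma, every collection of events includes a maximal antichain. This may be empty, in which case its union is $\emptyset$.

A sequence is *growing* if $B_1\subseteq B_2\subseteq\cdots$, *shrinking* if $B_1\supseteq B_2\supseteq\cdots$, and *vanishing* if it is shrinking with intersection $\emptyset$. The *tails* $\bigcup_{j\ge i}A_j$ of a disjoint sequence are vanishing, because their intersection lies in $\bigcup A_j$ and is disjoint from each $A_j$.

### 4.3 Proof sketch

Continuity forces each antichain of positive events, or of negative events, to be countable, so that its union exists (Appendix A). Removing a maximal antichain of positive events from a negative event leaves a thoroughly negative event. The union of a maximal antichain of thoroughly negative events is then bottom-ranked (Appendix B). We reflect at this event, apply Theorem V once, and reflect back (Appendix C).

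The delicate point is continuity of the reflection. If $B_i$ shrinks, then $B_i\triangle N$ shrinks outside $N$ and grows inside $N$, so the axiom does not apply directly. Monotonicity of the reflection lets us take the two limits one at a time.

For comparison, the original proof of Theorem 1 has twelve lemmas, five propositions, and a final argument in seven steps. Beyond Theorem V, it uses Sierpiński's intermediate value theorem for measures and results on quotients and completeness of Boolean algebras. It also needs cancelling events to calibrate the two scales, a rational approximation argument, and separate proofs of countable additivity and uniqueness. Appendices A–C replace all of this.

## Appendix A - Basic lemmas

This appendix collects the two facts on which the rest of the paper depends.

**Lemma 1:** Fix a continuous inference.

(i) $A\succsim B$ if and only if $A\setminus B\succsim B\setminus A$.

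(ii) Both parts of continuity hold for growing sequences, with $\bigcup B_i$ in place of $\bigcap B_i$.

(iii) The union of a countable antichain of non-negative events is non-negative, and likewise for non-positive events.

**Proof:** For (i), cancel $A\cap B$ by separability. By (i), $A\succsim B$ if and only if $\neg B\succsim\neg A$, so (ii) is continuity applied to complements. For (iii), disjoint non-negative events satisfy $A\cup B\succsim B\succsim\emptyset$. Induction covers finite antichains, and (ii) covers infinite ones. The non-positive case follows by reversing the ranking. ∎

**Lemma 2:** Fix a continuous inference and an antichain $\mathcal M$ of positive events. For each positive $E$, the set $\mathcal M_E\equiv\{A\in\mathcal M\mid A\succsim E\}$ is finite. Moreover, $\mathcal M$ is countable, and so is each antichain of negative events.

**Proof:** Suppose $A_1,A_2,\ldots$ are distinct members of $\mathcal M_E$, and let $T_i\equiv\bigcup_{j\ge i}A_j$. By Lemma 1(iii), $T_{i+1}\succsim\emptyset$, so $T_i=A_i\cup T_{i+1}\succsim A_i\succsim E$. The tails vanish, so continuity gives $\emptyset\succsim E$, a contradiction.

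The finite sets $\mathcal M_E$ with $E\in\mathcal M$ cover $\mathcal M$. By order they are nested, so there is at most one of each size. Hence $\mathcal M$ is countable. For negative events, reverse the ranking. ∎

## Appendix B - Hahn decomposition

**Proof of Proposition 1:** First, we claim that each negative event $A$ contains a thoroughly negative event. Take a maximal antichain of positive subevents of $A$. It is countable by Lemma 2, and its union $U$ is non-negative by Lemma 1(iii). By separability, $A\setminus U\precsim A\prec\emptyset$. By maximality, $A\setminus U$ has no positive subevent. This proves the claim.

Now take a maximal antichain $\mathcal M$ of thoroughly negative events. It is countable by Lemma 2; let $N$ be its union. Each $A\subseteq N$ equals $\bigcup_{M\in\mathcal M}(A\cap M)$, so it is non-positive by Lemma 1(iii). Each $A\subseteq\neg N$ is non-negative, since otherwise the claim would let us enlarge $\mathcal M$.

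Finally, each event $A$ satisfies $A\setminus N\succsim\emptyset\succsim N\setminus A$ and $(\neg N)\setminus A\succsim\emptyset\succsim A\setminus(\neg N)$. By Lemma 1(i), $\neg N\succsim A\succsim N$. Thus $(\neg N,N)$ is a Hahn decomposition. ∎

## Appendix C - Signed measure representation

**Proof of Proposition 2:** The map $A\mapsto A\triangle N$ is a bijection of $\mathcal A$, so $\succsim_N$ satisfies order and non-degeneracy. We check the other four axioms.

*Separability.* Write $X\equiv A\setminus B$ and $Y\equiv B\setminus A$. Lemma 1(i), applied to $A\triangle N$ and $B\triangle N$, gives

$$A\succsim_NB\iff(X\setminus N)\cup(Y\cap N)\succsim(Y\setminus N)\cup(X\cap N).\tag{1}$$

Adding to $A$ and $B$ an event disjoint from both changes neither $X$ nor $Y$.

*Monotonicity.* Each event $C$ satisfies $C\triangle N\succsim N$, that is, $C\succsim_N\emptyset$. If $A\subseteq B$, add $A$ to both sides of $B\setminus A\succsim_N\emptyset$.

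*No atoms.* Let $A\succ_N\emptyset$. By separability, some $C\in\{A\setminus N,\,A\cap N\}$ has $C\succ_N\emptyset$. By (1), on subevents of $C$ the relation $\succsim_N$ is either $\succsim$ or its reverse, so $\sim_N$ and $\sim$ agree there. Hence some $B\subseteq C$ has $B\not\sim_N\emptyset$ and $B\not\sim_NC$. By monotonicity, $A\succsim_NC\succ_NB\succ_N\emptyset$.

*Continuity.* Let $(B_i)$ be shrinking with intersection $B$. If $A\succsim_NB_i$ for all $i$, then $A\succsim_NB$ by monotonicity. Suppose instead that $B_i\succsim_NA$ for all $i$. The event $(B_i\setminus N)\cup(B_j\cap N)$ contains $B_{\max\{i,j\}}$, so $\succsim_N$ ranks it weakly above $A$. In other words,

$$(B_i\setminus N)\cup(N\setminus B_j)\succsim A\triangle N\quad\text{for all }i,j.$$

For fixed $j$ the left side shrinks in $i$, so continuity of $\succsim$ gives $(B\setminus N)\cup(N\setminus B_j)\succsim A\triangle N$. These events grow in $j$ with union $B\triangle N$, so Lemma 1(ii) gives $B\succsim_NA$. ∎

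**Proof of Theorem 1:** A signed measure assigns zero to $\emptyset$. Hence a representation in $\mathbb S$ is atomless if and only if the inference satisfies no atoms.

Suppose first that $\mu\in\mathbb S^\sigma_{\mathsf{na}}$ is a representation. If $(B_i)$ is shrinking with intersection $B$, then $\mu(B_i)-\mu(B)=\sum_{j\ge i}\mu(B_j\setminus B_{j+1})$ is the tail of a convergent series. Thus $\mu(B_i)\to\mu(B)$, which gives continuity, and the inference is smooth.

Conversely, suppose the inference is smooth. By Proposition 1 it has a bottom-ranked event $N$. By Proposition 2 and Theorem V, $\succsim_N$ has a unique representation $\pi\in\mathbb P$, and $\pi$ is countably additive. Any signed measure representing $\succsim_N$ is non-negative and nonzero, so it becomes a probability measure after rescaling. The representations of $\succsim_N$ in $\mathbb S$ are therefore exactly the positive multiples of $\pi$.

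For each $\nu\in\mathbb S$, define

$$\nu_N(A)\equiv\nu(A\setminus N)-\nu(A\cap N)=\nu(A\triangle N)-\nu(N).$$

By the first expression, $\nu\mapsto\nu_N$ is a linear map of $\mathbb S$ to itself that is its own inverse and preserves countable additivity. By the second, $\nu$ represents $\succsim$ if and only if $\nu_N$ represents $\succsim_N$. Hence the representations of $\succsim$ in $\mathbb S$ are exactly the positive multiples of $\pi_N$, and all of them belong to $\mathbb S^\sigma_{\mathsf{na}}$. Since $\pi_N$ has maximum $\pi(\neg N)$ and minimum $-\pi(N)$, exactly one of them is normalized:

$$\mu(A)=\frac{\pi(A\setminus N)-\pi(A\cap N)}{\max\{\pi(N),\pi(\neg N)\}}.\qquad\blacksquare$$

## Appendix D - Bayesian representation

**Proof of Theorem 2:** For a representation $\mu\in\mathbb S$, absoluteness says that $\mu(S)=0$. So the equivalence and the uniqueness of $\mu$ follow from Theorem 1. A Hahn decomposition exists by Proposition 1; let $(H^\oplus,H^\ominus)$ be any one.

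∘ **Step 1:** The Jordan decomposition.

The maximum $\mu(H^\oplus)$ and the minimum $\mu(H^\ominus)$ sum to zero, so by normalization they are $1$ and $-1$. Restricting a measure to an event preserves countable additivity and atomlessness. Hence $\mu_0^J(A)\equiv-\mu(A\cap H^\ominus)$ and $\mu_1^J(A)\equiv\mu(A\cap H^\oplus)$ define a Jordan decomposition.

Let $(\rho_0,\rho_1)$ be any Jordan decomposition, with supporting events $S_0,S_1$. For $B\subseteq A$ we have $-\rho_0(A)\le\mu(B)\le\rho_1(A)$, and the bounds are attained at $A\cap S_0$ and $A\cap S_1$. This proves uniqueness and (i). □

∘ **Step 2:** The Bayesian representations.

Let $(\mu_0,\mu_1,A^*)$ be a Bayesian representation. Put $q\equiv\mu_0(A^*)$, and define $\rho\in\mathbb P^\sigma_{\mathsf{na}}$ by $\rho(A)\equiv\mu_0(A\setminus A^*)/(1-q)$. Then

$$\mu_0=(1-q)\rho+q\mu_1\quad\text{and}\quad\mu_1-\mu_0=(1-q)(\mu_1-\rho).$$

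So $\mu_1-\rho$ is a representation with values in $[-1,1]$ and value $1$ at $A^*$. By Theorem 1 it equals $\mu$, and by Step 1, $(\rho,\mu_1)=(\mu_0^J,\mu_1^J)$. Evaluating at $H^\oplus$ gives $p=q$, $\mu_1(H^\oplus)=1=\mu_1(A^*)$, and $\mu(H^\oplus)=1=\mu(A^*)$. All the conditions in (ii) follow.

Conversely, assume those conditions. Then $\mu_1-\mu_0=(1-p)\mu$ is a representation. We have $\mu_1^J(A^*)=1$, so $\mu_0(A^*)=p$ forces $\mu_0^J(A^*)=0$. Therefore $\mu_0(A\cap A^*)=p\,\mu_1(A)$ for each $A$, as required. ∎

## Appendix E - The monotonic case

This appendix proves Theorem V from Lemmas 1 and 2. The ideas are classical. Step 1 is Exercise 5a of Savage (1972), solved by his hint, as in Mackenzie's Lemma 1. Step 2 is an exhaustion argument in the spirit of Villegas (1964). Steps 3–5 measure an event by counting small units, a method of Hölder (1901) that reaches qualitative probability through extensive measurement (Luce, 1967).

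**Proof of Theorem V:** Fix a smooth qualitative probability.

∘ **Step 1:** If $A\succsim B$, $A'\succsim B'$, and $A\cap A'=B\cap B'=\emptyset$, then $A\cup A'\succsim B\cup B'$, strictly if $A\succ B$.

By separability,
$$(A\setminus B')\cup A'\succsim(A\setminus B')\cup B'=A\cup(B'\setminus A)\succsim B\cup(B'\setminus A),$$
and the last comparison is strict if $A\succ B$. Now add $A\cap B'$, which is disjoint from both ends. □

∘ **Step 2:** If $A\succsim B$, then some $C\subseteq A$ has $C\sim B$.

By no atoms and separability, each positive event splits into two positive events. By repeated splitting, it contains an infinite antichain of positive events. By taking tails, it contains a vanishing sequence of positive events.

Consider the antichains of positive subevents of $A$ whose finite unions are all ranked weakly below $B$. By Zorn's lemma there is a maximal one. It is countable by Lemma 2, and its union $C$ satisfies $C\precsim B$ by Lemma 1(ii). If $A\setminus C$ is null, then $C\sim A\succsim B$. Otherwise $A\setminus C$ contains a vanishing sequence $(V_i)$ of positive events. No $V_i$ can be added to the antichain, so $C\cup V_i\succ B$ by monotonicity. Continuity then gives $C\succsim B$. □

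∘ **Step 3:** Count units.

Fix a positive event $E$, and call any event equivalent to $E$ a *copy*. Given $A$, use Step 2 to remove copies from it one at a time, for as long as the remainder is weakly above $E$. By Lemma 2 this stops. So $A$ is partitioned into finitely many copies and a remainder strictly below $E$. Fix one such partition, and let $n_E(A)$ be its number of copies.

By Step 1 and monotonicity, an event containing $m$ disjoint copies is strictly above any event that can be partitioned into $m$ pieces, all weakly below $E$ and at least one strictly below. Consequently,

$$A\succsim B\implies n_E(A)\ge n_E(B),\tag{2}$$

$$A\cap B=\emptyset\implies 0\le n_E(A\cup B)-n_E(A)-n_E(B)\le1.\tag{3}$$

Indeed, a failure of (2) gives $B\succ A$, using $m=n_E(A)+1$. A failure of (3) gives $A\cup B\succ A\cup B$, using $m=n_E(A\cup B)+1$ for the lower bound and $m=n_E(A)+n_E(B)+2$ for the upper bound.

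Next, for each vanishing sequence $(E_k)$ of positive events,

$$n_{E_k}(S)\to\infty.\tag{4}$$

Indeed, by continuity each positive event $A$ satisfies $A\succ E_k$, and so $n_{E_k}(A)\ge1$, for all large $k$. Since $S$ can be partitioned into arbitrarily many positive events, (3) gives (4). □

∘ **Step 4:** There is a representation in $\mathbb P^\sigma_{\mathsf{na}}$.

Fix a vanishing sequence $(E_k)$ of positive events, and put $\pi_k(A)\equiv n_{E_k}(A)/n_{E_k}(S)$. By Tychonoff's theorem, $(\pi_k)$ has a cluster point $\pi$ in $[0,1]^{\mathcal A}$. By (3) and (4), $\pi\in\mathbb P$. By (2), $A\succsim B$ implies $\pi(A)\ge\pi(B)$. For each positive $E$, the partition of $S$ in Step 3 therefore gives

$$\frac1{n_E(S)+1}\le\pi(E)\le\frac1{n_E(S)}.\tag{5}$$

If $A\succ B$, take $C\subseteq A$ with $C\sim B$. Then $A\setminus C$ is positive, so (5) gives $\pi(A)>\pi(C)=\pi(B)$. Thus $\pi$ is a representation, and by no atoms it is atomless.

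For each vanishing sequence $(V_i)$ we have $\pi(V_i)\to0$. This is immediate if some $V_i$ is null, and otherwise it follows from (4) and (5). Applied to the tails of a disjoint sequence, it gives countable additivity. □

∘ **Step 5:** There is no other representation in $\mathbb P$.

If $\rho\in\mathbb P$ is a representation, then $n_E(A)=\lfloor\rho(A)/\rho(E)\rfloor$ for each event $A$ and each positive $E$. By (4), $\rho(E_k)\to0$, so $\pi_k(A)\to\rho(A)$ for each $A$. Hence $\rho=\pi$. ∎

## References

de Finetti, Bruno (1937). "La prévision: ses lois logiques, ses sources subjectives." *Annales de l'Institut Henri Poincaré* 7, 1–68.

Halmos, Paul (1950). *Measure Theory.* New York, NY: Van Nostrand.

Hölder, Otto (1901). "Die Axiome der Quantität und die Lehre vom Mass." *Berichte über die Verhandlungen der Königlich Sächsischen Gesellschaft der Wissenschaften zu Leipzig, Mathematisch-Physische Classe* 53, 1–64.

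Luce, R. Duncan (1967). "Sufficient conditions for the existence of a finitely additive probability measure." *Annals of Mathematical Statistics* 38, 780–786.

Mackenzie, Andrew (2025). "Subjective inference." arXiv:2511.00173.

Maclagan, Diane (1999). "Boolean term orders and the root system $B_n$." *Order* 15, 279–295. arXiv:math/9809134.

Savage, Leonard (1972). *The Foundations of Statistics*, second revised edition. New York, NY: Dover.

Villegas, Cesareo (1964). "On qualitative probability $\sigma$-algebras." *Annals of Mathematical Statistics* 35, 1787–1796.
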